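# Magnetic Long-Range Order of the Site-Random Spin Glass Model at Every Concentration in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature magnetic order of the nearest-neighbor site-random Ising spin glass model is studied rigorously in all sufficiently high dimensions $d$. We prove ferromagnetic order at every concentration $c\ge1/2$ and antiferromagnetic order at every $c\le1/2$, in the ground state and at low positive temperatures. No interval is therefore left for a pure spin glass phase. The two orders coexist in a window of width at least of order $\sqrt{\log d/d}$. The magnetization jumps from nearly $1/4$ to nearly $3/4$ exactly at $c=1/2$. In particular, the percolated-cluster picture of this model fails in high dimensions.

&nbsp;

Most of spin glass (SG) theory follows Edwards and Anderson [1] in placing the disorder on the bonds, although in a magnetic alloy it lies on the sites. Ozeki and Nonomura [2] studied a site-random Ising model that Shirakura and Matsubara had simulated. They found an exact symmetry $c\leftrightarrow1-c$ of the free energy and the SG correlation. For $d=2$ they reported numerical evidence of an SG phase between the antiferromagnetic (AF) and ferromagnetic (FM) phases. They explained both magnetic phases by percolation of one kind of ion, and expected an SG phase in $d\ge3$ where both kinds percolate.

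What happens near $c=1/2$ has remained unclear. Exact ground states of larger planar systems showed no sign of an SG phase at positive temperature [3]. Approximate theories of such alloys give a first-order line, a mixed phase or an SG phase, depending on the couplings and the method [4,5]. Simulations of the Heisenberg version show a mixed phase [6]. Rigorous methods are available for dilute competing bonds [7] and for weak disorder added to a system with periodic ground states [8,9]. Neither condition holds near $c=1/2$, and we know of no earlier proof of any order there. In this article we treat every $c$ when $d$ is large.

The model is defined on the torus $(\mathbb Z/L\mathbb Z)^d$, with $L$ a power of two. Each site independently carries an A-ion ($\omega_x=1$) with probability $c$, and otherwise a B-ion ($\omega_x=-1$). The coupling of neighboring spins $S_x=\pm1$ is $-J$ on BB bonds and $+J$ on all other bonds. Let $u_e$ indicate that the bond $e$ is unsatisfied, and put $H=\sum_eu_e$. The Gibbs weight is $e^{-\beta H}/Z(\omega)$ with $\beta=2J/T$. At $T=0$ we use the uniform measure on ground states. Write $\pi_x=\pm1$ on even and odd sites, respectively. Let $m_{\rm F}$ and $m_{\rm AF}$ be any limit points, as $L\to\infty$, of the thermal and ion averages of $|L^{-d}\sum S_x|$ and $|L^{-d}\sum\pi_xS_x|$.

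Put $\bar c=\max(c,1-c)$ and
$$\epsilon_d=\sqrt{0.075\log d/d},\qquad \rho=(1-\bar c)\,\mathbb P\{{\rm Bin}(2d,\bar c)<d\}.$$
We shall prove that *there are absolute constants $d_0,C_0$ such that the following holds for $d\ge d_0$ and $0\le T\le Jd^{-C_0}$. At all concentrations,*
$$m_{\rm F}\ge1/3\quad(c\ge1/2),\qquad m_{\rm AF}\ge d^{-1/2}\quad(c\le1/2).\tag{1}$$
*For $|c-1/2|\le\epsilon_d$ both order parameters exceed $d^{-1/3}$, and up to errors $O(d^{-1/2})$,*
$$(m_{\rm F},m_{\rm AF})=\begin{cases}(1-\rho,\ \rho),&c>1/2,\\ (1/2,\ 1/4),&c=1/2,\\ (\rho,\ 1-2c+\rho),&c<1/2.\end{cases}\tag{2}$$

Below, distances are graph distances. The symbols $C$, $O(\cdot)$, $o(1)$ and the word "bounded" refer to $d\to\infty$, uniformly in $c$, $T$ and large $L$. An event is *typical* if it fails with probability $O(d^{-M})$ for every fixed $M$. Besides standard concentration and martingale inequalities, we use three facts.

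- If $F_i\ge0$ are functions of independent variables, and each variable enters at most $k$ of them, then $\mathbb E\prod F_i\le\prod(\mathbb EF_i^k)^{1/k}$ (Finner [10]).
- A graph of degree $D$ has at most $(eD)^m$ connected $m$-point sets containing a given vertex.
- In a box with sides at most $l$, at least $\min(|X|,|X^c|)/(2l)$ bonds join a set $X$ to its complement. This isoperimetric inequality follows by joining every pair of points by the path that changes coordinates in order.

&nbsp;

We begin by describing the ordered states. The symmetry of ref. 2 is
$$\Theta:(\omega_x,S_x)\mapsto(-\omega_x,\pi_x\omega_xS_x).$$
It preserves every $u_e$, so it suffices to analyze $c=1/2+\epsilon$ with $\epsilon\ge0$. Put $h_x=\sum_{y\sim x}\omega_y$. *Pattern 0* prescribes $S_x=+1$ everywhere except at odd B-sites. There it prescribes $S_x={\rm sign}\,h_x$, with no condition if $h_x=0$.

For a *label* $k\in\{0,1\}^3$, let $G_k$ apply $\Theta^{k_3}$, then move the configuration by $-k_2\mathbf e_1$, and then multiply the spins by $(-1)^{k_1}$. Pattern $k$ is the inverse image of pattern 0 under $G_k$. We distinguish three cases, with an absolute constant $K_0$ fixed later.

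(a) If $\epsilon\le d^{-K_0}$, all eight labels are admitted.

(b) If $d^{-K_0}<\epsilon\le\epsilon_d$, the four labels with $k_3=0$ are admitted.

(c) If $\epsilon>\epsilon_d$, call a B-site *soft* when $h_x\le0$. In this case pattern 0 instead prescribes $+1$ at all sites that are not soft, and nothing at soft sites. The two labels $(k_1,0,0)$ are admitted.

Binomial estimates give $\mathbb P(h_x\le-\sqrt d)\ge d^{-0.3-o(1)}$ in (a) and (b), and $\mathbb P(h_x\le0)\le d^{-0.3}$ in (c).

We shall construct an admitted label $k_*(\omega,S)$ such that, for large $L$, under the joint law of ions and spins,
$$\max_x\mathbb P(x\text{ disobeys pattern }k_*)=O(d^{-10}),\qquad \mathbb P(k_{*3}=1)=\tfrac12\mathbf 1_{\epsilon=0}+O(d^{-10}).\tag{3}$$
This implies (1) and (2). Indeed, in (a) and (b) the law of large numbers shows that the spatial averages of $S,\ \pi S,\ \pi\omega S,\ \omega S$ in pattern 0 are
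$$1-\rho,\qquad\rho,\qquad-\rho,\qquad2\epsilon+\rho.$$
The errors, $O(d^{-1/2})$, come from sites with $h_x=0$, whereas $\rho\ge d^{-0.3-o(1)}$. The last two averages are the uniform and staggered magnetizations after $\Theta$. In (c), the average of $S$ is $1-O(d^{-0.3})$ and that of $\omega S$ is at least $2\epsilon$.

&nbsp;

To prove (3), we first rewrite the energy as a sum of local penalties. This combines the idea of an $m$-potential [11] with the lower bounds supplied by frustrated cycles [12].

A plaquette is frustrated exactly when its ions read AABB in cyclic order. It then has one or three unsatisfied bonds, and $v_p$ will indicate three. Define *stiff* bonds as follows. In (a), $xy$ is stiff if $\omega_yh_x>0$ and $\omega_xh_y>0$. In (c), the stiff bonds are the AA bonds and the AB bonds with $h>0$ at the B-end. In (b), both kinds are stiff. A *violation* is an unsatisfied stiff bond or, in (a) and (b) only, a plaquette with $v_p=1$.

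Admitted patterns have no violations. This is clear in (c). In (a) and (b), the unsatisfied bonds of pattern 0 join an odd B-site to its neighbors of one kind, which is never a strict majority. Such bonds are not stiff. Moreover, a frustrated plaquette contains exactly one odd B-site, and exactly one of the two bonds there is unsatisfied.

Put $\tau=d^{-3}$ in (a) and (c), put $\tau=d^{-2K_0-3}$ in (b), and define $K$ by $d^{-K}=\tau d^{-25}$. We claim an exact identity
$$H={\rm const}+\sum_x(E_x+\Delta_x),\qquad E_x=\tfrac12\sum_{p\ni x}w_pv_p+\tfrac12\sum_{e\ni x}g_eu_e,\tag{4}$$
where $p$ runs over frustrated plaquettes and the constant is not random. The weights $w,g$ depend on ions within a bounded distance. The remainder $\Delta_x$ depends on those ions and on the $u_e$ with $e\ni x$. All terms are covariant under the admitted $G_k$.

For every $\omega$ we shall have $0\le w_p\le3/d$ and $|\Delta_x|\le Cd$. Also $0\le g_e\le1$ on stiff bonds, $-d^{-0.4}\le g_e\le0$ on AB bonds with a soft end, and $g_e=0$ elsewhere. Typically,
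$$w_p\ge\frac1{2d},\quad g_e\ge\tau\ \ (e\text{ stiff}),\quad \max_S|\Delta_x|\le d^{-K},\quad g_e\ge d^{-1/2}\ \ (\text{AA bonds in (c)}).\tag{5}$$
The task is to make the residual $r=1-g-\partial w$ very small, where $(\partial w)_e=\sum_{p\ni e}w_p$.

We need a rule for estimating local random variables. Let $X$ be a site or a bond, and let $\nabla_zF$ be the change in $F$ when $\omega_z$ is reversed. Write $F\in\mathcal O_X(\delta)$ if $F$ depends only on ions within a bounded distance of $X$ and, for every fixed moment norm,
$$\|F\|\le\delta\,d^{o(1)},\qquad\|\nabla_zF\|\le\delta\,d^{-{\rm dist}(z,X)/2+o(1)}.$$
For example, $h_x$ and its positive and negative parts $h_x^\pm$ lie in $\mathcal O_x(\sqrt d)$. Sizes multiply under products, by Hölder's inequality. Averaging over unit vectors $\mathbf a$ gains a factor $d^{-1/2}$:
$$F_{\mathbf a}\in\mathcal O_{X+\mathbf a}(\delta)\quad\Longrightarrow\quad\frac1{2d}\sum_{\mathbf a}(F_{\mathbf a}-\mathbb EF_{\mathbf a})\in\mathcal O_X(\delta d^{-1/2}).\tag{6}$$
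The bound on $\nabla_z$ holds because only boundedly many $\mathbf a$ fail to increase the distance from $X$ to a given nearby $z$. The bound on the norm follows from Burkholder's inequality, $\|F-\mathbb EF\|\le C(\sum_z\|\nabla_zF\|^2)^{1/2}$, since $O(d^j)$ sites lie at distance $j$. We write $Q$ for the average over nearest neighbors.

Suppose first that $\epsilon\le\log d/\sqrt d$. In case (a) we perform the construction at $c=1/2$. Define targets
$$(t_x^{\rm A},t_x^{\rm B})=\begin{cases}(h_x^++s,\ h_x^-+s)&\text{at A-sites},\\ (h_x^+,\ h_x^-)&\text{at B-sites in (a), (b)},\\ (h_x,\ 0)&\text{at B-sites in (c)}.\end{cases}$$
Choose $s$ so that $\mathbb E[\mathbf 1_{\rm A}t^{\rm B}]=\mathbb E[\mathbf 1_{\rm B}t^{\rm A}]$. This gives $s=0$ in (a), $cs=2\epsilon\{2d(1-c)-\mathbb Eh^-\}$ in (b), and $cs=(1-c)\mathbb Eh-c\,\mathbb Eh^-$ in (c). In the last two cases $s$ is positive and of order $\epsilon d$. We want the sums of $g$ over bonds from $x$ to A-sites and to B-sites to approximate $t_x^{\rm A}$ and $t_x^{\rm B}$.

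This is achieved by a linearized form of matrix scaling [13]. For AA, BB and AB bonds take, respectively,
$$(f,f')=(\mathbf 1_{\rm A}t^{\rm A},\mathbf 1_{\rm A}t^{\rm A}),\quad(\mathbf 1_{\rm B}t^{\rm B},\mathbf 1_{\rm B}t^{\rm B}),\quad(\mathbf 1_{\rm B}t^{\rm A},\mathbf 1_{\rm A}t^{\rm B}),$$
except that $g=0$ on BB bonds in (c). Each pair lies in $\mathcal O_x(\sqrt d)$, has a common mean $\mu\ge d^{0.19}$, and satisfies $\mathbb E|f|\le2\mu$. For ordered neighbors put
$$\tilde g_{xy}=f_xf'_y(1+\xi_x+\xi'_y)/(2d\mu).$$
Its row and column sums are $f(1-\alpha)$ and $f'(1-\alpha')$. Here $\alpha=1-\{(1+\xi)Qf'+Q(f'\xi')\}/\mu$, and $\alpha'$ is defined symmetrically.

Start from $\xi=\xi'=0$, for which $\alpha,\alpha'\in\mathcal O_x(1/\mu)$. Translation invariance gives $\mathbb E[f\alpha]=\mathbb E[f'\alpha']$. Call this number $\mu\bar\alpha$. Adding $\alpha-\bar\alpha$ to $\xi$ and $\alpha'$ to $\xi'$ replaces the two errors by
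$$\Big(1-\frac{Qf'}\mu\Big)(\alpha-\bar\alpha)-\frac{Q(f'\alpha')-\mu\bar\alpha}\mu,\qquad\Big(1-\frac{Qf}\mu\Big)\alpha'-\frac{Q(f(\alpha-\bar\alpha))}\mu .$$
If the old errors lie in $\mathcal O_x(\delta)$, then $|\bar\alpha|\le\delta d^{o(1)}$ by Hölder's inequality. By (6), the new errors lie in $\mathcal O_x(\delta/\mu)$. Boundedly many steps therefore bring them below $d^{-K-4}$.

Put $g_{xy}=\tilde g_{xy}+\tilde g_{yx}$ on AB bonds, and half of this on AA and BB bonds. Then $g_e\in\mathcal O_e(d^{-0.19})$. Typically $\xi,\xi'=o(1)$, so $g$ has the signs, support and bounds claimed above. Since $t^{\rm A}-t^{\rm B}=h$, we also obtain
$$\sum_{y\sim x}\omega_yr_{xy}=O(d^{-K-3})\tag{7}$$
in every moment norm, whatever $w$ is. The contribution of $\partial w$ vanishes because each corner of a frustrated plaquette has one A-neighbor and one B-neighbor in it.

Next we construct $w$. For $\mathbf a\perp e$, let $\chi_{e,\mathbf a}$ indicate that $e$ and $e+\mathbf a$ span a frustrated plaquette. Put $n_e=\max(d/4,\sum_{\mathbf a}\chi_{e,\mathbf a})$, so that typically $n_e$ equals the sum. We have $n_e-d/2\in\mathcal O_e(\sqrt d)$, and hence $1/n_e\in\mathcal O_x(1/d)$ for either end $x$ of $e$. The initial choice $w=2/d$ gives $r_e\in\mathcal O_e(\delta)$ with $\delta=d^{-0.19}$. We show how to replace $\delta$ by $\delta d^{-1/2}$ as long as $\delta\ge d^{-K-2}$.

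On functions of the bonds at $x$, define
$$(N_x\psi)(e)=\sum_{\mathbf a\perp e}\chi_{e,\mathbf a}\,\psi_{x,x+\mathbf a}/n_{x,x+\mathbf a}.$$
Divide these bonds into two sides according to the ion at the other end. Typically $N_x$ exchanges the sums over the two sides. By Hoeffding's inequality, typically also
$$(N_x^2\psi)(e)=d^{-1}\sum_{e'\text{ on the side of }e}\psi_{e'}+O(d^{-0.4})\max|\psi|.$$
By (7), both side sums of $N_xr-r$ are $O(d^{-K-3})$. Thus $N_x^j(N_xr-r)=O(d^{-K-4})$ for some bounded $j$. Consequently
$$\phi_x=\sum_{i=1}^{j-1}(-1)^{i-1}N_x^ir+\tfrac12(-1)^{j-1}N_x^jr$$
satisfies $(1+N_x)\phi_x=N_xr+O(d^{-K-4})$. These estimates hold in every moment norm, because all quantities are polynomially bounded in $d$.

Put $\psi_e=r_e-\sum_{x\in e}\phi_x(e)$ and add $\sum_{e\subset p}\psi_e/n_e$ to $w_p$. Apart from an error $O(d^{-K-4})$, which we set aside, direct substitution gives the new residual
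$$r'_e=\sum_{\mathbf a\perp e}\chi_{e,\mathbf a}\Big[\sum_{x\in e}\frac{\phi_{x+\mathbf a}(x,x+\mathbf a)}{n_{x,x+\mathbf a}}-\frac{\psi_{e+\mathbf a}}{n_{e+\mathbf a}}\Big].\tag{8}$$
It still satisfies (7).

Observe that $N_y$ maps a bond field in $\mathcal O_e(\delta)$ to one whose value at $xy$, with $\omega_x$ frozen, lies in $\mathcal O_y(\delta)$. Indeed, all but boundedly many bonds at $y$ are as far from a given nearby $z$ as $y$ is. Furthermore, an ion other than $\omega_x,\omega_y$ enters at most one factor $\chi$, and then lies within distance two of $y$.

It follows that, with the two ions of $e$ frozen, the term $\mathbf a$ of (8) lies in $\mathcal O_{e+\mathbf a}(\delta/d)$. By (6),
$$r'_{xy}=\bar r(\omega_x,\omega_y)+\mathcal O_{xy}(\delta d^{-1/2}),$$
where $\bar r$ is the conditional mean. The construction respects all lattice symmetries, so $\bar r$ is symmetric and independent of the bond. Conditioning (7) on $\omega_x$ gives $c\,\bar r(\cdot,1)=(1-c)\bar r(\cdot,-1)+O(d^{-K-4})$. Hence all values of $\bar r$ agree up to $\delta d^{-1/2+o(1)}$. Adding the constant $2\bar r(1,1)/d$ to $w$ completes the step. After boundedly many steps, typically $|r_e|\le d^{-K-3/2}$ and $w_p=(2+o(1))/d$. In (a) we also average $w,g$ over $\omega\to-\omega$, which makes them invariant under $\Theta$.

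For $\epsilon>\log d/\sqrt d$ no iteration is needed. Put $w_p=1/n_e$, where $e$ is the BB bond of $p$, and put $g=1-\partial w$ on stiff bonds. Typically there is no soft site nearby, and $\partial w$ equals $1$, $(1-c)/c+o(\epsilon)$ and $(1-c)^2/c^2+o(\epsilon)$ on BB, AB and AA bonds, respectively. Thus typically $r=0$, and $g\ge\epsilon$ on stiff bonds.

In all cases, truncate $w,g$ to their stated ranges, which typically changes nothing. With $\varphi_x=\frac14\sum_{p\ni x}w_p$, we have
$$H=\sum_x(\varphi_x+E_x)+\sum_er_eu_e .$$
Trivially $\varphi_x\in\mathcal O_x(d^C)$. By (6), for some bounded $j$, typically $|Q^j\varphi-\mathbb E\varphi|\le d^{-K-1}$. Taking $\Delta_x=(Q^j\varphi)_x-\mathbb E\varphi+\frac12\sum_{e\ni x}r_eu_e$ proves (4) and (5).

&nbsp;

We now examine the local structure of configurations. Two further properties of the ions near a site are typical.

(i) In (a) and (b), take any path $F$ of at most three sites through it, and any prescription of ions and strict signs of $h$ along the path. Some translate $F+\mathbf a$ with $\mathbf a\perp F$ realizes the prescription. In (c), at least $d/10$ such translates consist of A-sites.

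(ii) For each kind of ion, the numbers of its neighbors with $h>0$, with $h<0$, and with $|h|<d^{0.1}$ are within $d^{0.55}$ of their means.

For (i) in (a) and (b), condition on the ions of $F$. The three values of $h$ are independent apart from boundedly many terms, so each translate succeeds with probability at least $d^{-0.9-o(1)}$. Each remaining ion affects at most six translates. Finner's inequality bounds the failure probability by $\exp(-d^{0.1-o(1)})$. In (c), Hoeffding's inequality suffices. For (ii), condition on the central ion, which shifts the means by $O(\sqrt d)$. Every other ion affects at most two summands, so Finner's inequality gives a Hoeffding bound.

Call $x$ a *defect* if (5), (i) or (ii) fails within distance three of $x$. Let $R\ge10$ bound the range of this event and of the terms in (4). In (a), all these objects are defined at $c=1/2$, so $K=28$ and $R$ is an absolute constant. With this $R$, set $K_0=R+30$. A product measure with concentrations within $d^{-K_0}$ of $1/2$ has density at most two relative to the symmetric one on a ball of radius $R$. So a given site is typically not a defect under any such measure.

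Call $x$ *regular* if no defect or violation lies within distance ten. We claim that *around a regular site, exactly one admitted pattern holds on the ball of radius five*. Its label is the label of $x$.

In (a) and (b), split the sites with $h\ne0$ into four classes:

1. A-sites with $h>0$;
2. B-sites with $h<0$;
3. even A-sites with $h<0$ and odd B-sites with $h>0$;
4. odd A-sites with $h<0$ and even B-sites with $h>0$.

Bonds within a class are stiff. If two sites of a class are adjacent to the same site, (i) joins them by a four-bond path within the class. For any bond $zz'$, (i) also gives a bond of the class parallel and adjacent to it. Therefore, within distance seven of $x$, the spins on the four classes are $\sigma_1,\ \sigma_2\pi,\ \sigma_3,\ \sigma_4$ for constant signs $\sigma_i$.

By (i) there is a frustrated plaquette with successive corners in classes $1,4,2,3$, the first corner being even. Hence exactly one of
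$$\sigma_1\sigma_4,\quad\sigma_4\sigma_2,\quad-\sigma_2\sigma_3,\quad\sigma_3\sigma_1$$
is negative. This leaves eight solutions. They are realized by the eight patterns, which differ in their overall sign or in the kind and parity of the sites whose spin follows $h$. In (b), the additional stiff AA bonds leave only $k_3=0$.

It remains to consider a site $y$ with $h_y=0$ whose spin is prescribed. We may assume that the pattern is 0. By (i), choose a frustrated plaquette through $y$ whose other corners have $h\neq0$. Choose the sign of $h$ at its odd B-corner so that the bond left unsatisfied by the pattern avoids $y$. If $y$ disobeyed, this plaquette would be a violation.

In (c), the same path argument aligns all A-spins, and stiff bonds then align the B-spins with $h>0$. In every case the pattern is determined by the neighbors of a single site. This proves the claim, and shows that adjacent regular sites have equal labels.

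We also need to know that deviations from a pattern are thick. A *flaw* is a defect, or a site where a single spin flip lowers $H$. Relative to pattern 0, call a site *weak* if it is an odd B-site with $|h|<d^{0.1}$ in (a) or (b), or a B-site with $h<d^{0.1}$ in (c). All other sites are *strong*.

Away from defects, suppose that all strong neighbors of a strong site obey the pattern. Then its local field favors the prescribed spin by at least $d^{0.1}$. Indeed, in (a) and (b) the field is $h$ at odd B-sites and $2d$ at odd A-sites. By (ii), it is at least $d/2$ at even A-sites and at least $d^{0.7-o(1)}-O(d^{0.6})$ at even B-sites. In (c) it is at least $h$ at B-sites and $2d-O(d^{0.7})$ at A-sites.

Thus a disobeying strong site that is not a flaw has at least $d^{0.1}/2$ disobeying strong neighbors. A disobeying weak site that is not a flaw has at least one. Counting outward paths from a disobeying strong site in a region without flaws, we find at least
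$$(d^{0.1}/2-j)^j/j!\tag{9}$$
disobeying sites at any bounded distance $j$, all connected to it through disobeying sites. The same holds for every admitted pattern, by symmetry.

&nbsp;

We turn to the contours. Divide the torus into cubic blocks of side $\ell$, a power of two in $[d^2,2d^2)$. Give each block a most frequent label $\kappa$ of its regular sites. A block is a *wall block* if it shares a face with a block of different label. It is *marked* if it is a wall block, or if more than a fraction $1/d$ of its sites fail to be regular with label $\kappa$. Enlarge each marked block by $\lfloor\sqrt d\rfloor$ on every side, which at most doubles its volume. Let $W$ consist of the irregular sites, the regular sites with label different from $\kappa$, and the enlarged marked blocks.

Every connected component $W'$ of $W$ satisfies
$$\#\{\text{violations and defects in }W'\}\ge d^{-16}|W'|.\tag{10}$$
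To see this, consider the sites of $W'$ in one block that carry a given label other than $\kappa$. They fill at most half the block, and their outer neighbors in the block are irregular sites of $W'$. By isoperimetry their number is at most $Cd^3$ times the number of these irregular sites. Similarly, two adjacent blocks with different labels contain at least $\ell^d/(Cd^3)$ irregular sites. Indeed, either half of one block is irregular, or each of the two labels occupies at least $\ell^d/16$ sites. Together these estimates show that at least $|W'|/(Cd^4)$ sites of $W'$ are irregular. Each violation or defect makes a connected set of at most $d^{11}$ sites irregular, and (10) follows.

Fix any site as the origin. For a set $P\ni0$, let $\hat\Gamma$ be the component of the origin in $W\cup P$. Put $\Gamma=\hat\Gamma\cap W$ and $n=|\Gamma|$. Choose $P$, with a fixed rule for ties, to maximize
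$$d^2\ell\cdot\#\{\text{marked blocks in }\Gamma\}-|P|.\tag{11}$$
Then $P\subset\hat\Gamma$ and $|P|\le1+d^2\ell^{1-d}n$. The purpose of this choice is to make the marked blocks outside $\Gamma$ sparse on every scale.

A *cluster* is a component of the union of the enlarged marked blocks. It is *outer* if it is not in $\Gamma$. If an outer cluster $\gamma$ has $b_\gamma$ marked blocks, maximality gives ${\rm dist}(\gamma,\hat\Gamma)\ge d^2\ell b_\gamma$. Its bounding box therefore has sides at most $2\ell b_\gamma\le L/d$, and stays farther than $\ell$ from $\hat\Gamma$.

Regard labels as elements of $(\mathbb Z/2)^3$. A plaquette on which $\kappa$ is not constant lies within one cluster. Hence the jumps of $\kappa$ across bonds of $\gamma$ sum to zero around every plaquette. They are thus the jumps of a block-constant function $\kappa_\gamma$ that vanishes outside the bounding box. If a block is marked in $\gamma$ or has $\kappa_\gamma\ne0$, every coordinate line of blocks through it meets a marked block of $\gamma$. There are at most $b_\gamma^2$ such blocks. Define
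$$\lambda=\kappa-\sum_{\gamma\ \rm outer}\kappa_\gamma,\qquad V=\{x:\lambda_3(x)=1\}.$$
The enlarged wall blocks of $\lambda$ all lie in $\Gamma$. Call a site *clean* if it is outside $\Gamma$ and regular with label $\lambda$. Every outer neighbor of $\Gamma$ is clean.

The set $V$ is empty except in case (a). We claim that
$$\#\{x\in V:\ x\text{ is not clean}\}\le n+17|V|/d.\tag{12}$$
For $b$ a power of two, let $\nu_b$ count the outer clusters in $V$ with $b_\gamma\ge b$, and suppose $\nu_b\ge1$. Take all coordinate lines through a translate of the sublattice of spacing $b\ell$. For some translate, this connected grid has at most $d(b\ell)^{1-d}|V|$ sites in $V$. Join the origin and each counted cluster to the grid by paths of at most $db\ell$ sites.

Add to $P$ the parts of the grid and paths that lie in $V$. This connects all counted clusters to the origin, because a path cannot leave $V$ without meeting $\Gamma$. By maximality,
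$$d^2\ell b\,\nu_b\le d(b\ell)^{1-d}|V|+2db\ell\,\nu_b .$$
So $\ell^d\sum_{\gamma\subset V,\ \rm outer}b_\gamma^2\le\ell^d\sum_b4b^2\nu_b\le16|V|/d$. The unmarked blocks with $\kappa=\lambda$ contribute at most $|V|/d$ further sites outside $\Gamma$, which proves (12).

Defects form a negligible part of $\Gamma$. Assume from now on that $\beta\ge d^K$; this determines $C_0$. Put $R_1=20(K+2R+2)$. Let $\mathcal G$ be the following event: for every set $U\ni0$ connected by steps of length at most $7R_1$, any family of flaws within distance $4R_1$ of $U$, with mutual distances exceeding $2R$, has fewer than $|U|/2$ members.

Any $j$ given sites at such mutual distances are all flaws with probability at most $(\mathbb P(\text{defect})+e^{-\beta})^j$. Indeed, their defect events are independent, and the energy gains of their spin flips add. There are at most $d^{C|U|}$ choices of a set of size $|U|$ together with $\lceil|U|/2\rceil$ nearby sites. Hence $\mathcal G$ is typical. On $\mathcal G$,
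$$\#\{\text{defects within distance }R_1\text{ of }\Gamma\}\le d^{-K}n.\tag{13}$$

To prove (13), note that a flaw-free ball of radius $R_1$ centered at $z\in\Gamma$ contains at least $d^{R_1/20}$ sites of $\Gamma$. This is clear if $z$ lies in an enlarged marked block. Otherwise $\kappa$ is constant near $z$, and some site of $\Gamma$ within distance twelve disobeys pattern $\kappa$. All nearby disobeying sites are in $W$, so (9) applies. It also follows that $n\ge d^{R_1/20}$ if $n>0$: either $\Gamma$ contains a block, or $P=\{0\}$ and we use $\mathcal G$ with $U=\{0\}$.

Now let $U\ni0$ be a maximal subset of $\hat\Gamma$ with mutual distances exceeding $3R_1$. The balls of radius $R_1$ about its points are disjoint, and more than half of them are free of flaws. Thus $|U|/2\le|P|+nd^{-R_1/20}$, and $|U|\le6nd^{-R_1/20}$. By $\mathcal G$, the number of defects in (13) is at most $d^{2R+1}|U|$, as required.

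&nbsp;

We remove the contour by transforming ions and spins together, following Ding and Zhuang [8]. The use of a lattice shift goes back to Dobrushin [14]. An additional step will be needed because $\Theta$ does not preserve the ion distribution when $\epsilon>0$.

Put $x'=x+\lambda_2(x)\mathbf e_1$. If $\lambda(x')=\lambda(x)$, give $x$ the ion and spin that it has in $G_{\lambda(x)}(\omega,S)$. The source sites $x'$ so used are distinct. Otherwise $x\in\Gamma$, and we give it the ion $\omega'_x$ of an independent sample. Call the resulting ions $\omega^\lambda$.

Next reset the spins in $\Gamma$ to pattern 0. In (a) and (b), use $+1$ where the pattern is free. In (c), give a soft site the spin $\sigma_xS_x$, where $\sigma_x$ is a majority value of the old spins at its A-neighbors. Call the result $S'$. It obeys pattern 0 within distance five of $\Gamma$, since the outer neighbors of $\Gamma$ were clean.

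Let $Y(\lambda)$ count the defects $x$ of $\omega^\lambda$ for which $\lambda$ is not constant within distance $R+1$ of $x$. On $\mathcal G$ we have
$$H(\omega^\lambda,S')-H(\omega,S)\le-d^{8-K}n+Cd\,Y(\lambda).\tag{14}$$
Indeed, for $x$ farther than three from $\Gamma$, the new term of (4) at $x$ equals the old term at $x'$. The unmatched old sites include $\Gamma$ and lie within distance four of it. By (5) and (13), all unmatched remainders $\Delta$ total at most $Cd^{5-K}n+CdY$ in absolute value. By (10) and (13), the old violations in $\Gamma$ cost at least $\frac12\tau d^{-16}n=\frac12d^{9-K}n$. In (a) and (b), all old $E_x$ are nonnegative and all unmatched new $E_x$ vanish. This proves (14) in those cases.

In (c) the ions are unchanged, but terms involving soft sites survive. They come from AB bonds with a soft end and from plaquettes with two soft corners. Such a term can increase only if it contains a bond $xy$ with $x\in\Gamma$ soft, $y$ an A-site, and $S_y\ne\sigma_x$. For a plaquette this holds because $v_p=1$ in $S'$ requires both AB bonds to be unsatisfied, and the same condition forces $v_p=1$ in $S$.

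Defective sites $x$ contribute at most $Cd^{1-K}n$. Near any other $x$, each site has $O(d^{0.7})$ soft neighbors by (ii). The increase is then $O(d^{-0.3})$ for each minority neighbor $y$. Suppose $x$ has $j$ minority neighbors. It has at least $d/3$ majority neighbors, so (i) provides at least $jd^2/30$ four-bond AA paths from the minority to the majority. Each contains an unsatisfied bond with an end adjacent to $x$, and each bond lies in at most $8d$ of these paths. There are thus at least $jd/240$ such bonds, all in $\Gamma$. A given bond is counted by $O(d^{0.7})$ soft sites. Its total share of the increase is
$$O(d^{-0.3}\cdot d^{-1}\cdot d^{0.7})=O(d^{-0.6}),$$
which is less than half its old cost $g_e\ge d^{-1/2}$. This proves (14) in (c).

The ions transformed by $\Theta$ have concentration $1-c$. To restore $c$, select sites independently with probability $q=(2c-1)/c$. At each selected site transformed by $\Theta$ that now holds a B-ion, insert an A-ion with spin $+1$. Call the result $(\hat\omega^\lambda,\hat S)$. For each deterministic $\lambda$, the ions $\hat\omega^\lambda$ have exactly the original law. Write $\mathbb E'$ for the average over $\omega'$ and the selection. Away from the contour this step lowers the mean energy:
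$$\mathbb E'\big[H(\hat\omega^\lambda,\hat S)-H(\omega^\lambda,S')\big]\le-qd|V|/6+d^{-K}n.\tag{15}$$

Only (a) needs consideration. Let $D_x$ be the energy change caused by converting $x$ alone, with $D_x=0$ if $x$ is not eligible. The left side of (15) is $q\,\mathbb E'\sum D_x+O(q^2d|V|)$. Near a clean site pattern 0 holds. There, by (ii), $D_x=-d+|h_x|/2=-d+o(d)$ at odd B-sites, and $D_x=-\sum_{y\sim x,\ y\in{\rm B}}S'_y=o(d)$ at even B-sites. Hence $D_x+(QD)_x=-d/2+o(d)$ at every clean even site of $V$.

Now $\sum_xD_x=\sum_{x\ \rm even}(D_x+(QD)_x)$. Each summand is $O(d)$ and vanishes outside $V\cup\Gamma$, and exactly half of $V$ is even. By (12), the sum is at most $-d|V|/5+Cdn$. Since $q\le4d^{-K_0}$, (15) follows.

&nbsp;

It remains to control the change of free energy,
$$X(\lambda)=\beta^{-1}\big(\mathbb E'\log Z(\hat\omega^\lambda)-\log Z(\omega)\big).$$
We use the coarse-graining of Fisher, Fröhlich and Spencer [15]. If $\lambda,\lambda'$ differ at $v$ sites, then $\hat\omega^\lambda,\hat\omega^{\lambda'}$ have the same law and agree outside a fixed set of at most $2v$ sites. Changing one ion changes $\beta^{-1}\log Z$ by at most $2d$. Subtract from both values of $\log Z$ their common average over the ions of that set. The bounded-difference estimate for exponential moments, with the Cauchy–Schwarz and Jensen inequalities, gives
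$$\mathbb P\{X(\lambda)-X(\lambda')>y\}\le\exp\{-y^2/(16d^2v)\}.\tag{16}$$

Let $\mathcal F_n$ be the set of block-constant admitted label fields having at most $b=n/\ell^d$ wall blocks, all contained in a connected set of at most $3n$ sites through the origin. Our $\lambda$ belongs to $\mathcal F_n$ when $n\ge1$. If $n<\ell^d$, such fields are constant. Let $\lambda^{(j)}$ take a most frequent value of $\lambda$ on each dyadic cube of side $2^j\ell$. The last of these fields is a constant, $\lambda^{(\infty)}$.

If $\lambda^{(j)}\ne\lambda^{(j+1)}$ somewhere in a cube of level $j+1$, two labels each occupy at least $2^{jd}/8$ of its blocks. By isoperimetry the cube contains at least $2^{j(d-1)}/32$ faces across which $\lambda$ jumps. The number of such cubes is therefore at most
$$m_j=32\,d\,b\,2^{-j(d-1)},$$
and their total volume is at most $32d\,2^{d+j}n$.

To specify these cubes, choose a site of the connected set in each, and order the sites along a covering walk of length at most $6n$. With $m=\lfloor m_j\rfloor$, there are at most $2^{dm}\binom{6n+dm}{dm}$ such sequences. Each cube has $8^{2^d}$ possible labelings of its children. Summing the logarithms over levels $j$ and above, we find, whenever $m_j\ge1$,
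$$\log\#\{(\lambda^{(j)},\lambda^{(j+1)}):\lambda\in\mathcal F_n\}\le4^d\,b\,2^{-j(d-2)}.\tag{17}$$

Apply (16) to these pairs with $y=d^{-K}n2^{-j-1}$. The exponent is at least $3^{-d}8^{-j}n$ in absolute value. Since $\ell^d\ge d^{2d}$, this exceeds twice the bound (17). It also exceeds $\sqrt n$ when $n\ge\ell^d$ and $m_j\ge1$. We may therefore sum over all $j$ and $n$.

The variable $Y(\lambda)$ depends on at most $2n$ independent ions, each of which changes it by at most $d^{R+1}$. Its mean is at most $d^{-K}n/2$. So $\mathbb P(\mathbb E'Y>d^{-K}n)\le\exp(-nd^{-C})$, which again beats (17) with $j=0$. Thus it is typical that, simultaneously for all $n$ and all $\lambda\in\mathcal F_n$,
$$X(\lambda)\le X(\lambda^{(\infty)})+d^{-K}n,\qquad\mathbb E'Y(\lambda)\le d^{-K}n.\tag{18}$$

By exact symmetry, $X(\lambda^{(\infty)})=0$ unless $q>0$ and $\lambda^{(\infty)}_3=1$. In that case $|V|\ge L^d/8$. By (16), $X\le L^{2d/3}$ for all constant fields with probability tending to one as $L\to\infty$. For fixed $c$ and large $L$ we may therefore also assume $X(\lambda^{(\infty)})\le qd|V|/20$.

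We can now complete the proof of (3). Fix ions satisfying these bounds. Let $\mathcal E$ be the set of spin configurations for which $\mathcal G$ holds and $(P,\Gamma,\lambda)$ takes a given value. The map $S\mapsto\hat S$ loses at most one bit for each site of $\Gamma$ and one for each converted site. Jensen's inequality, for the Gibbs measure conditioned on $\mathcal E$, gives
$$\log\langle\mathbf 1_{\mathcal E}\rangle\le\beta X(\lambda)+\beta\max_{S\in\mathcal E}\mathbb E'\big[H(\hat\omega^\lambda,\hat S)-H(\omega,S)\big]+n+q|V|.$$
Using (14), (15), (18) and $\beta\ge d^K$, we obtain
$$\langle\mathbf 1_{\mathcal E}\rangle\le\exp(-d^7n-q|V|).\tag{19}$$
For $n\ge1$ there are at most $d^{Cn}$ triples $(P,\Gamma,\lambda)$, since $\hat\Gamma$ is connected and $\lambda$ is determined by its jumps and one value. So it is typical that $\Gamma$ is empty.

Define $k_*$ as the constant $\kappa-\sum_\gamma\kappa_\gamma$ whenever every cluster has a bounding box with sides at most $L/d$, and as $0$ otherwise. This definition does not involve the origin. If $\Gamma$ is empty, all clusters are outer, and the origin is regular with label $\lambda=k_*$. This proves the first part of (3).

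If $\epsilon>0$, (19) with $n=0$ and $|V|=L^d$ excludes $k_{*3}=1$ as $L\to\infty$. If $\epsilon=0$, then $\Theta$ preserves the joint law and reverses the third component of the label of a regular origin. This proves the second part. All estimates are uniform in $\beta\ge d^K$, so they also hold at $T=0$. The proof of (1) and (2) is complete.

&nbsp;

Let us compare this with the percolated-cluster picture. The site percolation threshold tends to zero as $d\to\infty$, so both kinds of ion percolate over almost the whole range of $c$. By (1), magnetic order nevertheless survives throughout that range. Near $c=1/2$, the system resolves its frustration by letting one kind of ion on one sublattice follow its local field, while the other three quarters of the spins stay rigid. This choice of sublattice produces both orders at once. The critical concentrations of ref. 2 therefore satisfy
$$c_{\rm f}\le1/2-\epsilon_d,\qquad c_{\rm a}\ge1/2+\epsilon_d,$$
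which is the reverse of the ordering found numerically in two dimensions.

The constants $d_0$ and $C_0$ are large, and the proof does not decide the cases $d=2,3$. We have not shown where the weaker order disappears outside the window. Nor have we excluded glassy behavior coexisting with magnetic order.

In summary, at low temperature in high dimensions the site-random Ising model is magnetically ordered at every concentration, so it has no pure SG phase there. Its FM and AF phases overlap, and the fixed point $c=1/2$ of the Ozeki–Nonomura symmetry is a first-order transition inside the overlap.

&nbsp;
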